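\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage[a4paper,left=30mm,right=30mm,top=28mm,bottom=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\free}{K\langle X|H\rangle}
\newcommand{\ord}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
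\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hook}{Hook}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\title[The Specht Problem with Derivations and Automorphisms]{The Specht Problem for PI-Algebras with Derivations and Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A differential identity of an associative algebra is a polynomial relation between arbitrary elements and their derivatives. We prove that in characteristic zero the differential identities of every PI-algebra follow from finitely many of them. The same holds for identities with an automorphism and, more generally, for the joint action of a finite-dimensional Lie algebra and a polycyclic-by-finite group. We also prove the ascending chain condition for the corresponding T-spaces. The algebra need not be finitely generated or satisfy a standard identity, and the action need not be locally finite. The proofs combine initial spaces and central polynomials with a noetherianity theorem for ordered, labelled variables, which rests on the projectivity of typical representations of $\gl(k|l)$.
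\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

The free associative algebra is very far from noetherian, but its ideals become manageable once they are required to be stable under substitutions. Specht asked whether all such ideals are finitely generated in characteristic zero, that is, whether the polynomial identities of an algebra always follow from finitely many. Kemer \cite{Kem91} proved that they do, and Shchigolev \cite{Shc01} extended the result to subspaces stable under substitutions. Kemer's theorem has since been carried over to PI-algebras graded by a finite group, by Aljadeff and Kanel-Belov \cite{AK10} and, for abelian groups, by Sviridova \cite{Svi11}. Karasik \cite{Kar16} proved it for PI-algebras with an action of a finite-dimensional semisimple Hopf algebra. We refer to \cite{Dre26} for a recent survey.

Much less is known when the additional structure is a derivation. Differential identities go back to Kharchenko's work on prime rings \cite{Kha78}, and their growth for finite-dimensional algebras was studied by Gordienko and Kochetov \cite{GK14}. They have been described for particular algebras, among them full and upper triangular matrix algebras \cite{BR24,GR19,LR26}. Dotsenko, Ismailov and Umirbaev \cite[Theorem~2]{DIU23} proved the finite basis property for all \emph{commutative} algebras with one derivation. To our knowledge, the problem has remained open for general PI-algebras, already for one derivation or one automorphism of infinite order.

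In this paper we solve it. The usual route is to show that a given algebra has the same identities as the Grassmann envelope of a finite-dimensional superalgebra, and this is false in the presence of a derivation. For the algebra $K[s]$ with the derivation $d/ds$, the expressions $x,x',x'',\dots$ are linearly independent modulo identities, which cannot happen for such an envelope. We therefore use Kemer's theory only for ordinary identities, and control the operators by a separate argument.

\medskip

\noindent\textbf{The finite basis theorem.}
Throughout, $K$ is a field of characteristic zero and algebras are associative, not necessarily with $1$. A \emph{PI-algebra} is one that satisfies a nonzero ordinary polynomial identity. Let a group $G$ act on a Lie algebra $L$ by automorphisms. A module algebra over the Hopf algebra $U(L)\#KG$ is an algebra with compatible actions of $L$ by derivations and of $G$ by automorphisms.

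\begin{theorem}\label{thm_main}
Let $L$ be finite-dimensional, let $G$ be polycyclic-by-finite, and put $H=U(L)\#KG$. Then the $H$-identities of every $H$-module PI-algebra follow from finitely many of them.
\end{theorem}

Taking $L$ abelian and $G$ free abelian, acting trivially on $L$, gives the case of classical interest.

\begin{corollary}\label{cor_main}
A PI-algebra equipped with finitely many pairwise commuting derivations and automorphisms has a finite basis of identities in the signature enlarged by these operators.
\end{corollary}

\medskip

\noindent\textbf{T-spaces.}
The proof uses only a triangularity property of $H$. By a \emph{cell} of dimension $d\ge0$ we mean a set identified with $\NN^d$, with its componentwise partial order. The property is:

\begin{enumerate}
\item[$(*)$] The Hopf algebra $H$ has a basis $(h_\alpha)_{\alpha\in\Lambda}$, where $\Lambda$ is a finite disjoint union of cells. There is a well-order $\prec$ on $\Lambda$ such that, with $H_{\prec\alpha}=\langle h_\beta\mid\beta\prec\alpha\rangle_K$:
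\begin{enumerate}[label=(\alph*)]
\item if $\alpha'$ arises from $\alpha$ by adding $1$ to one coordinate, then some $h\in H$ satisfies
\[
h_\alpha h\in K^\times h_{\alpha'}+H_{\prec\alpha'},\qquad H_{\prec\alpha}\,h\subset H_{\prec\alpha'};
\]
\item for each $\alpha$ there is a group-like $g_\alpha$ with $\Delta(h_\alpha)\in h_\alpha\otimes g_\alpha+H_{\prec\alpha}\otimes H$.
\end{enumerate}
\end{enumerate}

Let $\free$ be the free $H$-module algebra on $X=\{x_1,x_2,\dots\}$. A \emph{T-space} is a subspace of $\free$ that is stable under all endomorphisms of this $H$-module algebra.

\begin{theorem}\label{thm_tspaces}
Let $H$ satisfy $(*)$ and let $f$ be a nonzero ordinary polynomial. Then the T-spaces of $\free$ that contain the ideal generated by all values of $f$ satisfy the ascending chain condition.
\end{theorem}

We first pass to initial terms with respect to the operators. The resulting space is closed under raising the label of a variable and under inserting new variables. This method goes back to Cohen \cite{Coh67}, and for commutative algebras Higman's lemma \cite{Hig52} then finishes the proof, as in \cite{DIU23}. In our situation the initial coefficients are noncommutative polynomials, and their variables can no longer be permuted. For invariants of a reductive group one can combine Higman's lemma with the Reynolds operator, as Khoroshkin \cite{Kho26} does for bishuffle algebras. As he points out, this fails for supergroups, and the Grassmann envelopes in Kemer's theory lead to exactly that case. Our main tool, Theorem~\ref{thm_transfer}, avoids the Reynolds operator and deduces noetherianity for ordered, labelled variables from noetherianity for symmetric, unlabelled ones.

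\medskip

\noindent\textbf{Structure of the paper.}
Section~\ref{sec_initial} collects the results we quote, verifies $(*)$, and attaches an initial space to a T-space. In Section~\ref{sec_ordered} we prove the theorem on ordered variables. Section~\ref{sec_central} checks its hypothesis for Rees modules of central polynomials. Theorems~\ref{thm_main} and~\ref{thm_tspaces} are proved in Section~\ref{sec_proof}, and Section~\ref{sec_open} discusses what remains open.

\section{Identities and Initial Spaces}\label{sec_initial}

This section translates Theorem~\ref{thm_tspaces} into a statement about ordinary polynomials whose variables are ordered and labelled. After Subsection~\ref{subsec_initial}, only the set $\Lambda$ will remain of the Hopf algebra.

\subsection{Varieties and superalgebras}

The word \emph{variety} always means a variety of associative algebras, without operators, other than the variety of all algebras. For a variety $\cV$ and a finite set $S$, let $P_\cV[S]$ be the space of multilinear polynomials in the variables $x_s$, $s\in S$, modulo the identities of $\cV$. We put $P_\cV[\varnothing]=0$. The variety defined by $xy=0$ is denoted by $\cN$. It lies in every nonzero variety, and $P_\cN[S]$ is $K$ for $|S|=1$ and zero otherwise.

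Tensor products of super vector spaces obey the Koszul sign rule, and subspaces are homogeneous for parity. A multilinear polynomial, evaluated with this sign rule on a superalgebra $D$, gives a map $D^{\otimes S}\to D$. This map vanishes exactly when the polynomial is an identity of the Grassmann envelope $E(D)$. Thus
\begin{equation}\label{eq_eval}
P_{\var E(D)}[S]\subset\Hom(D^{\otimes S},D).
\end{equation}

We use the following results, stated for algebraically closed $K$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F_kemer} Every variety equals $\var E(D)$ for a finite-dimensional superalgebra $D$, and varieties satisfy the descending chain condition \cite{Kem91}.
\item\label{F_wedd} A finite-dimensional superalgebra is the direct sum of its radical, which is graded, and a graded subalgebra that is a product of simple superalgebras. The simple ones are the matrix superalgebras $M_{a|b}(K)$ and the algebras $M_n(K)\oplus M_n(K)\xi$, where $\xi$ is odd, commutes with $M_n(K)$, and $\xi^2=1$ \cite[Chapter~3]{GZ05}.
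\item\label{F_central} If $B$ is a finite-dimensional simple superalgebra, then $E(B)$ has a multilinear central polynomial that is not an identity. Indeed, $\var E(B)$ is T-prime \cite{Kem91}, and every T-prime variety has such a polynomial. The latter result is due to Kemer; see \cite{Bel03} for a proof.
\end{enumerate}
The supercentre of $B$ is $K\cdot1$, so under \eqref{eq_eval} central polynomials take scalar values.

\subsection{Ordered bases of Hopf algebras}

The treatment of the group in the next lemma follows Hall's proof that polycyclic group rings are noetherian \cite{Hal54}.

\begin{lemma}\label{lemma_star}
The Hopf algebra $H$ of Theorem~\ref{thm_main} satisfies $(*)$.
\end{lemma}

\begin{proof}
Choose a subnormal series $G=G_1\supset\dots\supset G_{m+1}=1$ with finite or infinite cyclic factors. Choose coset representatives $t_j(a)$ for $G_j/G_{j+1}$, of the form $t_j(a)=\tau_j^a$ with $a\in\ZZ$ in the infinite case. Each $g\in G$ is uniquely a product $t_m(a_m)\cdots t_1(a_1)$. Order the finite index sets arbitrarily and divide them into points. Order $\ZZ$ by $0\prec-1\prec1\prec-2\prec\cdots$ and divide it into the cells $\{0,1,\dots\}$ and $\{-1,-2,\dots\}$. Then $G$ is a finite union of cells. We order it lexicographically, comparing $a_1$ first.

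Suppose that $a_j\in\ZZ$ is to be moved one step in its cell, to $a_j+\delta$ with $\delta=\pm1$. This is achieved by multiplying $g$ on the right by $h=v^{-1}\tau_j^\delta v$, where $v=t_{j-1}(a_{j-1})\cdots t_1(a_1)$. We claim that $g'\prec g$ implies $g'h\prec gh$. Let $i$ be the first coordinate in which $g'$ and $g$ differ. If $i\ge j$, then $h$ only adds $\delta$ to the $j$-th coordinate of $g'$, and $b\prec a_j$ implies $b+\delta\prec a_j+\delta$. If $i<j$, put $u=t_{i-1}(a_{i-1})\cdots t_1(a_1)$. Then $g'\in G_iu$ and $uhu^{-1}\in G_{i+1}$, so $h$ does not change the first $i$ coordinates of $g'$. This proves the claim.

Let $y_1,\dots,y_d$ be a basis of $L$. Order the basis $y^ag$ of $H$, with $a\in\NN^d$, by comparing $g$ first and then $a$ degree-lexicographically. The claim gives (a) for the coordinates of $g$. To raise the $i$-th coordinate of $a$, take $h=g^{-1}y_ig$. Right multiplication by $h$ preserves each $U(L)g'$ and sends $y^bg$ to $y^by_ig$, so (a) follows from the Poincar\'e--Birkhoff--Witt theorem. Finally, $\Delta(y^ag)$ is $y^ag\otimes g$ plus terms whose first factor is $y^bg$ with $|b|<|a|$.
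\end{proof}

\subsection{Initial spaces}\label{subsec_initial}

Let $Y=\bigoplus_aY_a$ be a direct sum over a well-ordered set. For a subspace $N\subset Y$ put
\[
\init_a(N)=\{f_a\mid f\in N,\ f_b=0\text{ for all }b>a\},\qquad \init(N)=\bigoplus_a\init_a(N).
\]

\begin{lemma}\label{lemma_initial}
\begin{enumerate}
\item If $N'\subset N$ and $\init(N')=\init(N)$, then $N'=N$.
\item Let $\varphi\colon Y\to Y'$ be a linear map between two such sums. Suppose that $\varphi(Y_a)\subset\bigoplus_{b\le a'}Y'_b$ and $\varphi(\bigoplus_{b<a}Y_b)\subset\bigoplus_{b<a'}Y'_b$. Then the component $Y_a\to Y'_{a'}$ of $\varphi$ maps $\init_a(N)$ into $\init_{a'}(\varphi N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), an element of $N\setminus N'$ with least possible top index could be reduced further by an element of $N'$. Part (2) is immediate.
\end{proof}

Our induction will break one variety into several, so we allow several from the start.

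\begin{definition}\label{def_labelled}
Let $\cV_1,\dots,\cV_r$ be varieties. Consider finite words $w$ in the letters $(i,\alpha)$, where $i\in\{1,\dots,r\}$ is the \emph{sort} and $\alpha\in\Lambda$ is the \emph{label}. With $S_i$ the set of positions of sort $i$, put
\[
\cP_w=\bigotimes_{i=1}^rP_{\cV_i}[S_i],\qquad \cP(\cV_1,\dots,\cV_r)=\bigoplus_w\cP_w.
\]
A subspace $N=\bigoplus_wN_w$ is \emph{closed} if it is stable under the following operations.
\begin{enumerate}
\item[(R)] Raise the label of one position within its cell, and keep the polynomial.
\item[(S)] Choose a position $k$. Insert new letters of the same sort, with any labels, anywhere to the right of $k$. Substitute $x_k\mapsto x_kz$, where $z$ is any multilinear polynomial in the new variables.
\end{enumerate}
\end{definition}

Let $\cV$ be the variety defined by the polynomial $f$ of Theorem~\ref{thm_tspaces}. As an algebra, $\free$ is free on the elements $h_\alpha x_i$. Modulo the ideal generated by the values of $f$, its multilinear part in $x_1,\dots,x_n$ is therefore
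\[
P_\cV[\{1,\dots,n\}]\otimes H^{\otimes n}=\bigoplus_{w\in\Lambda^n}\cP_w.
\]
We order $\Lambda^n$ lexicographically from the left. A T-space $N$ containing this ideal then has an initial space $\init(N)\subset\cP(\cV)$, formed from its multilinear parts.

\begin{proposition}\label{prop_closed}
If $H$ satisfies $(*)$, then $\init(N)$ is closed.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lemma_initial}(2) at a word $w=(\alpha_1,\dots,\alpha_n)$. The substitution $x_k\mapsto hx_k$ multiplies the $k$-th factor of $H^{\otimes n}$ on the right by $h$. Hence (a) gives closure under (R).

For (S), let the new variables be $y_1,\dots,y_m$, with labels $\beta_1,\dots,\beta_m$, and let $\widetilde w$ be the enlarged word. Put $g=g_{\alpha_k}$, substitute
\[
x_k\longmapsto x_k\cdot z(g^{-1}h_{\beta_1}y_1,\dots,g^{-1}h_{\beta_m}y_m),
\]
and renumber the variables according to $\widetilde w$. Since $g$ acts as an automorphism, (b) shows that $h_{\alpha_k}x_k$ becomes $(h_{\alpha_k}x_k)\,z(h_{\beta_1}y_1,\dots,h_{\beta_m}y_m)$ plus terms with a smaller label at $k$.

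The substitution keeps the first $k-1$ labels of any term and, by (b), never increases the $k$-th. So a word that is smaller than $w$ within the first $k$ positions produces only words smaller than $\widetilde w$. A word that agrees with $w$ in these positions produces the word with the $\beta_j$ inserted, together with words that are smaller than $\widetilde w$ at $k$. Inserting fixed letters at fixed positions preserves the lexicographic order, so the lemma applies, and the leading component is (S).
\end{proof}

\section{Ordered Submodules of Twisted Modules}\label{sec_ordered}

We now prove the noetherianity theorem for ordered, labelled variables. Nothing in this section depends on polynomial identities.

\subsection{Twisted modules}

Fix a finite set of \emph{colours}. A \emph{species} $M$ assigns a super vector space $M[S]$ to each finite coloured set $S$, functorially in colour-preserving bijections. A \emph{twisted algebra} is a species $A$ with natural, associative and unital products $A[T]\otimes A[S]\to A[T\sqcup S]$. Left modules are defined in the same way. All algebras and modules in this section carry an additional $\NN$-grading, the \emph{level}, and all submodules are graded.

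For a family $U=(U_c)$ of super vector spaces indexed by the colours, put
\[
M(U)=\bigoplus_S\bigl(M[S]\otimes U^{\otimes S}\bigr)_{\Aut(S)}.
\]
Here $S$ runs over isomorphism classes, and $U^{\otimes S}$ has one factor $U_c$ for each element of colour $c$. Then $M(U)$ is a module over the algebra $A(U)$, and $M\mapsto M(U)$ is exact.

\begin{definition}
A graded module is \emph{almost noetherian} if each submodule $N$ has a finitely generated submodule that agrees with $N$ in all sufficiently large levels.
\end{definition}

As for noetherian modules, this property passes to submodules, quotients and extensions. Let $\Hook(k,l)$ be the set of partitions $\lambda$ with $\lambda_{k+1}\le l$. The \emph{shapes} of a representation of a symmetric group are the partitions indexing its simple constituents.

\begin{definition}
An $A$-module $M$ is \emph{admissible} if the following hold.
\begin{enumerate}
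\item For each colour $c$ there is a \emph{bound} $(k_c,l_c)$ such that, under permutations of the elements of colour $c$, every $M[S]$ has all its shapes in $\Hook(k_c,l_c)$.
\item For all finite-dimensional $U$ and all $s\ge0$, the module $M(U)[p_1,\dots,p_s]$ is almost noetherian over $A(U)[p_1,\dots,p_s]$. The $p_i$ are even central variables of level $0$.
\end{enumerate}
\end{definition}

We need three constructions. \emph{Recolouring} pulls $A$ and $M$ back along a map from a new finite set of colours to the old one. The \emph{shift} by a finite coloured set $T$ is the $A$-module $S\mapsto M[S\sqcup T]$. Finally, let $W=(W_c)_{c\in I}$ be finite-dimensional super vector spaces indexed by some of the colours. The \emph{evaluation} $M^W$ is the species in the remaining colours given by
\[
M^W[S']=\bigoplus_S\bigl(M[S\sqcup S']\otimes W^{\otimes S}\bigr)_{\Aut(S)},
\]
where $S$ has colours in $I$. It is a module over $A^W$.

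\begin{lemma}\label{lemma_permanence}
Subquotients, recolourings, shifts and evaluations of an admissible module are admissible, with the same bounds.
\end{lemma}

\begin{proof}
The bounds persist by the branching rule. Condition (2) is clear for subquotients. The value of a recolouring or of an evaluation on a finite-dimensional family is again a value of $M$. The value at $U$ of the shift by $T$ is the part of $M(U\oplus K^T)$ that is multilinear in the new even basis vectors. Given a submodule $N$ of this part, apply (2) to the $A(U\oplus K^T)[p_1,\dots,p_s]$-module generated by $N$, choosing the generators in $N$, and take multilinear parts.
\end{proof}

\subsection{Frames and the transfer theorem}

\begin{definition}
A \emph{frame} is a finite sequence of \emph{pins} and \emph{intervals}. Each colour belongs to exactly one interval, and each pin and each colour is given a cell. A \emph{word} $w$ for the frame assigns to each pin a label from its cell, and to each interval a finite sequence of letters. A letter consists of a colour of that interval and a label from the cell of that colour. We write $|w|$ for the coloured set of positions in the intervals.

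An \emph{embedding} $\iota\colon w\to w'$ consists of an increasing, colour-preserving injection of positions in each interval. No label, including those of the pins, may decrease in any coordinate.
\end{definition}

Put $\ord M=\bigoplus_wM[|w|]$. An embedding $\iota\colon w\to w'$ and a homogeneous element of $A[|w'|\setminus\iota|w|]$ define, by multiplication, an \emph{operator} $M[|w|]\to M[|w'|]$. Composites of operators are operators. An \emph{ordered submodule} is a graded subspace $\bigoplus_wN_w$ stable under all operators. Note that $N_w$ need not be stable under any permutation. The term almost noetherian, applied to $\ord M$, refers to ordered submodules.

\begin{theorem}\label{thm_transfer}
If $M$ is admissible, then $\ord M$ is almost noetherian for every frame.
\end{theorem}

\begin{example}
Take one interval with one colour and cell $\NN^d$, and let $A[S]=M[S]$ be $K$ in each level. An ordered submodule is then an ascending sequence of sets of words, each closed under embeddings. The theorem says that the sequence stabilizes, which is Higman's lemma for the alphabet $\NN^d$.
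\end{example}

The proof removes one interval at a time. We will find a part $\cD$ of $\ord M$ on which a given ordered submodule no longer sees the order or the labels in that interval. Modulo $\cD$, the interval breaks into intervals with smaller bounds.

\subsection{Large shapes}

Let $W=K^{k|l}$. By Sergeev \cite{Ser84} and Berele--Regev \cite{BR87},
\[
W^{\otimes n}=\bigoplus_{\lambda\vdash n,\ \lambda\in\Hook(k,l)}V^\lambda\otimes W_\lambda.
\]
Here $V^\lambda$ is the Specht module, and the $W_\lambda$ are pairwise non-isomorphic simple $\gl(W)$-modules. With $\lambda'$ the conjugate partition, the highest weight of $W_\lambda$ has even coordinates $\lambda_1,\dots,\lambda_k$ and odd coordinates $\max(\lambda'_j-k,0)$ for $1\le j\le l$. If $\lambda$ contains the rectangle $(l^k)$, then $W_\lambda$ is typical \cite{BR87}. By Kac \cite[Theorem~1]{Kac78}, it is then projective, as is its dual, in the category of finite-dimensional modules that are semisimple over the even part. In this category the tensor product of a projective module with any module is projective.

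For a finite set $S$, let $D_q[S]\subset(W^*)^{\otimes S}$ be the sum of the isotypic components with $\lambda_k\ge q$ and $\lambda'_l\ge q$. A condition with index $0$ is omitted. Thus $D_q[S]$ is projective for $q\ge l$. By the \emph{smaller hooks} we mean $\Hook(k-1,l)$ and $\Hook(k,l-1)$, omitting one with a negative entry.

Let $\omega\in W^*\otimes W$ be the invariant tensor corresponding to the identity of $W$. Put
\[
\Sigma[S]=\sum_{s\in S}(W^*)^{\otimes(S\setminus s)}\otimes\omega\ \subset\ (W^*)^{\otimes S}\otimes W,
\]
where the first factor of $\omega$ occupies position $s$.

\begin{lemma}\label{lemma_large}
Let $W\ne0$.
\begin{enumerate}
\item For all sufficiently large $q$ we have $D_q[S]\otimes W\subset\Sigma[S]$ for every $S$.
\item Let $\varphi\in(W^*)^{\otimes S}$. Suppose that for each smaller hook there are $q$ disjoint subsets of $S$ such that, under the permutations of any one of them, $\varphi$ has only shapes outside that hook. Then $\varphi\in D_q[S]$.
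\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I[S]=\{\varphi\mid\varphi\otimes W\subset\Sigma[S]\}$. These spaces are stable under $\gl(W)$, under permutations, and under tensoring with further elements of $W^*$. So they are sums of isotypic components, and with a shape $\lambda$ they contain all shapes $\mu\supset\lambda$ in $\Hook(k,l)$. It suffices to show that some $I[S]$ is nonzero.

Fix a homogeneous basis $(w_b)$ of $W$. Suppose that $\sum_{b\in J}u_b\otimes w_b\in\Sigma[S]$, with the $u_b$ homogeneous and linearly independent; $\omega$ is such an element. Pick $c\in J$. Tensoring with $u_c$ on a second copy of $S$, and exchanging the two copies, gives the elements
\[
\sum_{b\in J}u_c\otimes u_b\otimes w_b,\qquad \sum_{b\in J}\pm\,u_b\otimes u_c\otimes w_b
\]
of $\Sigma[S\sqcup S]$. In their sum or their difference the term $b=c$ cancels. The remaining coefficients $u_c\otimes u_b\pm u_b\otimes u_c$ are again homogeneous and linearly independent. Repeating this step, we find for each $b$ some $\varphi_b\ne0$ with $\varphi_b\otimes w_b$ in $\Sigma$. The tensor product of all $\varphi_b$ is a nonzero element of $I$.

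(2) A tensor whose shapes lie outside $\Hook(k-1,l)$ vanishes on the tensor power of every subspace of dimension $k-1|l$. So each even dual basis vector occurs in each of its monomials. The same applies to $\Hook(k,l-1)$ and the odd basis vectors. For fixed subsets, the tensors satisfying the hypothesis therefore form a $\gl(W)$-submodule in which every monomial contains every dual basis vector at least $q$ times. If $W_\lambda^*$ is a constituent, all coordinates of the highest weight of $W_\lambda$ are thus at least $q$.
\end{proof}

\subsection{Cutting an interval}

Fix an admissible $M$ with chosen bounds, a frame, and one of its intervals $I$. We identify $I$ with its set of colours and assume $k_c+l_c>0$ for all $c\in I$. Fix also a label $b_c$ for each $c\in I$. A position is \emph{$c$-high} if it has colour $c$ and label at least $b_c$.

A \emph{test} $\varepsilon$ consists of a colour $c\in I$ and one of the smaller hooks for $(k_c,l_c)$. Let $w$ be a word, with positions $1,\dots,n$ in $I$, and let $T$ be a segment of these positions. In the group algebra of the permutations of the $c$-high positions of $T$, let $\theta(\varepsilon,T)$ be the central idempotent belonging to the shapes outside the hook of $\varepsilon$. These idempotents have the following properties.
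\begin{enumerate}[label=(\roman*)]
\item Idempotents on disjoint segments commute.
\item If $T\subset T'$, then $\theta(\varepsilon,T)\theta(\varepsilon,T')=\theta(\varepsilon,T')\theta(\varepsilon,T)=\theta(\varepsilon,T)$.
\item An operator along $\iota$ maps the image of $\theta(\varepsilon,T)$ into that of $\theta(\varepsilon,T')$ if $\iota(T)\subset T'$.
\end{enumerate}
Here (ii) is the branching rule. For (iii) we also use that high positions stay high and that multiplication commutes with permutations of the old positions.

Now fix a sequence of tests $\varepsilon_1,\dots,\varepsilon_r$. A \emph{cut sequence} of length $j\le r$ is a sequence $a=(a_1<\dots<a_j)$ of positions in $I$. We put $a_0=0$ and $a_i=\infty$ for $i>j$, and order cut sequences lexicographically. Write
\[
\theta_i^+=\theta\bigl(\varepsilon_i,(a_{i-1},a_i]\bigr),\qquad
\theta_i^-=\theta\bigl(\varepsilon_i,(a_{i-1},a_i)\bigr),\qquad
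\theta_a=\prod_{i\le j}\theta_i^+\prod_{i\le\min(j+1,r)}(1-\theta_i^-).
\]
Informally, $a_i$ is the first position at which the segment after $a_{i-1}$ passes the $i$-th test.

The factors of $\theta_a$ commute. If $a$ and $a'$ first differ at $i$, their factors with index $i$ are orthogonal by (ii), so $\theta_a\theta_{a'}=0$. Summing over the last cut first, the sum of all $\theta_a$ telescopes to $1$. Hence
\begin{equation}\label{eq_cuts}
M[|w|]=\bigoplus_a\theta_aM[|w|].
\end{equation}
Let $\cD\subset\ord M$ be the sum of the summands for which $a$ has full length $r$.

\begin{lemma}\label{lemma_triangular}
An operator along $\iota$ maps the summand of $a$ into the sum of the summands of those $a'$ with $a'_i\le\iota(a_i)$ for all $i$. In particular, $\cD$ is an ordered submodule.
\end{lemma}

\begin{proof}
Let $v$ be the image of an element of the summand of $a$. Suppose that $i$ is the first index with $a'_i>\iota(a_i)$. Then $(a'_{i-1},a'_i)$ contains the image of $(a_{i-1},a_i]$. By (iii), the factor $1-\theta_i^-$ of $\theta_{a'}$ kills $v$.
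\end{proof}

For $j<r$ define a frame $F_j$ by replacing $I$ with intervals $I_1,\dots,I_{j+1}$, separated by $j$ pins. Let $c$ be the colour of $\varepsilon_i$, with cell $\NN^d$. The $i$-th pin gets the cell $b_c+\NN^d$. The interval $I_i$ gets
\begin{itemize}
\item a copy of each colour of $I$ other than $c$;
\item a colour $c^+$ with cell $b_c+\NN^d$;
\item finitely many colours whose cells have dimension less than $d$ and partition $\NN^d\setminus(b_c+\NN^d)$ into translates of coordinate orthants.
\end{itemize}
Words for $F_j$ correspond to pairs $(w,a)$ in which $a$ has length $j$ and each $a_i$ is high for the colour of $\varepsilon_i$. For all other cut sequences of length $j$ we have $\theta_a=0$.

\begin{proposition}\label{prop_quotient}
For each $j<r$ there is an admissible module $M_j$ in the colours of $F_j$ with the following properties. It has the bounds inherited from $M$, except that the colour $c^+$ of $I_i$ is bounded by the hook of $\varepsilon_i$. If all $\ord{M_j}$ are almost noetherian, then so is $\ord M/\cD$.
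\end{proposition}

\begin{proof}
Shift $M$ by the $j$ new pins and recolour, obtaining $\widetilde M$. By (iii), the images of the $\theta_i^\pm$ are submodules of $\widetilde M$. Put
\[
M^+=\bigcap_{i\le j}\theta_i^+\widetilde M,\qquad M_j=M^+\Big/\Bigl(M^+\cap\sum_{i\le j+1}\theta_i^-\widetilde M\Bigr).
\]
This is admissible by Lemma~\ref{lemma_permanence}. It has the stated bounds because $\theta_i^-$ kills it. As the idempotents commute, $\theta_a$ identifies the component of $\ord{M_j}$ at $(w,a)$ with $\theta_aM[|w|]$. An operator of $\ord{M_j}$ becomes an operator of $\ord M$ followed by $\theta_{\iota(a)}$.

Let $N$ be an ordered submodule of $\ord M/\cD$, and form initial spaces with respect to \eqref{eq_cuts}. By Lemmas~\ref{lemma_triangular} and~\ref{lemma_initial}(2), the part of $\init(N)$ with cut sequences of length $j$ is an ordered submodule of $\ord{M_j}$. Choose finitely many elements that generate these submodules in large levels, and lift them to $N$. By Lemma~\ref{lemma_initial}(1), the lifts generate $N$ in large levels.
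\end{proof}

\subsection{Forgetting the order in an interval}

Put $W_c=K^{k_c|l_c}$ for $c\in I$, and $\fg=\prod_{c\in I}\gl(W_c)$. We regard $M^W$ as a module for the frame with $I$ deleted. For $S$ with colours in $I$ and $S'$ with the other colours, there is a natural map
\begin{equation}\label{eq_sw}
M[S\sqcup S']\longrightarrow\Hom_\fg\bigl(W^{\otimes S},M^W[S']\bigr)=\bigl(M^W[S']\otimes(W^*)^{\otimes S}\bigr)^\fg.
\end{equation}
By the decomposition of $W^{\otimes S}$, this map is surjective for any species, in particular for $A$. For $M$ it is bijective, because of the bounds.

\begin{proposition}\label{prop_deep}
Suppose that $\ord{M^W}$ is almost noetherian, and let $N\subset\ord M$ be an ordered submodule. Then the labels $b_c$ and the tests can be chosen so that, in large levels, $N\cap\cD$ lies in a finitely generated ordered submodule of $N$.
\end{proposition}

\begin{proof}
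For $f\in N_w$ let $Y_f$ be the image of the map attached to $f$ by \eqref{eq_sw}. It lies in the component of $\ord{M^W}$ at the word obtained from $w$ by deleting $I$. The sum $\overline N$ of all $Y_f$ is an ordered submodule. Indeed, to multiply by the class of an element of $A[T\sqcup T']\otimes W^{\otimes T}$, we may append the letters of $T$ to the interval $I$. So there are homogeneous $f_1,\dots,f_m\in N$, each supported on one word, such that the $Y_{f_\nu}$ generate $\overline N$ in all levels $\ge e_0$.

\medskip\noindent\textbf{Step 1: The choice of tests.}
Let $b_c$ dominate all labels of colour $c$ in the words of the $f_\nu$. Choose $q\ge\max_c l_c$ so that Lemma~\ref{lemma_large}(1) holds for all $W_c$. A \emph{run} of colour $c$ consists of $q$ copies of each test of colour $c$. For each $\nu$, list one run for each letter of $f_\nu$ in $I$, with the colour of that letter and in the order of the letters. Concatenate these lists and add one run of each colour.

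Let $g\in N_w\cap\cD$ be homogeneous of level $e\ge e_0$. Write $|w|=S\sqcup S'$, where $S$ is the set of positions in $I$. Put
\[
Q=\sum_{a\text{ of length }r}\theta_a(W^*)^{\otimes S}.
\]
Then $g$ is an invariant element of $Y_g\otimes Q$. There is a run of each colour, so by Lemma~\ref{lemma_large}(2) every simple constituent of the semisimple $\fg$-module $Q$ is an outer tensor product of typical modules. Thus $Y_g\otimes Q$ is projective.

\medskip\noindent\textbf{Step 2: Generation with arbitrary tensors.}
For an embedding $\iota$ of the word of $f_\nu$ into $w$, let $T_\iota\subset S$ and $T'_\iota\subset S'$ be the positions outside its image. Multiplication with the invariant tensors $f_\nu$ defines a map of $\fg$-modules
\[
\pi\colon\bigoplus_{\nu,\iota}A^W[T'_\iota]\otimes(W^*)^{\otimes T_\iota}\longrightarrow M^W[S']\otimes(W^*)^{\otimes S}.
\]
We claim that its image contains $Y_g\otimes Q$. The space $Y_g$ lies in the sum of the spaces $u\cdot Y_{f_\nu}$, where $u$ is an operator of $\ord{M^W}$. Fix $\nu$, $u$ and a cut sequence $a$ of length $r$.

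Let $c_1,\dots,c_n$ be the colours of the letters of $f_\nu$ in $I$. Let $S_p$ be the set of $c_p$-high positions in the segments of $a$ that belong to the run of the $p$-th letter. Then $S_1<\dots<S_n$. Any choice of one position from each $S_p$ extends the embedding underlying $u$ to an embedding $\iota$.

The tensor $uf_\nu$ is the image of $\omega\otimes\dots\otimes\omega$ under the surjection $W_{c_1}\otimes\dots\otimes W_{c_n}\to u\cdot Y_{f_\nu}$. Apply this surjection to the tensor product of the inclusions $D_q[S_p]\otimes W_{c_p}\subset\Sigma[S_p]$. We find that the image of $\pi$ contains
\[
(u\cdot Y_{f_\nu})\otimes D_q[S_1]\otimes\dots\otimes D_q[S_n]\otimes(W^*)^{\otimes(S\setminus\bigcup S_p)}.
\]
By Lemma~\ref{lemma_large}(2), this space contains $(u\cdot Y_{f_\nu})\otimes\theta_a(W^*)^{\otimes S}$. The claim follows.

\medskip\noindent\textbf{Step 3: Lifting invariants.}
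The source of $\pi$ is a direct sum of finite-dimensional modules that are semisimple over the even part of $\fg$. By projectivity, the inclusion of $Y_g\otimes Q$ lifts through $\pi$. Hence $g$ is the image of an invariant element. By the surjectivity of \eqref{eq_sw} for $A$, the components of this element come from the spaces $A[T_\iota\sqcup T'_\iota]$. So $g$ is a sum of images of the $f_\nu$ under operators of $\ord M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_transfer}]
Finite multisets over a well-founded set are well-founded if we declare that replacing one element by finitely many smaller ones decreases a multiset \cite{DM79}. Define the complexity of a colour with cell $\NN^d$ and bound $(k,l)$ to be $(d,k+l)$, ordered lexicographically. The complexity of an interval is the multiset of complexities of its colours. We use induction on the multiset of complexities of the intervals.

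If there are no intervals, then $\ord M=M(0)[p_1,\dots,p_s]$, where the $p_i$ raise the coordinates of the labels of the pins. The assertion is then part of admissibility.

Otherwise choose an interval $I$. A colour with bound $(0,0)$ may be deleted, since $M$ vanishes whenever it occurs, and an interval without colours may be deleted too. By Lemma~\ref{lemma_permanence} and induction, $\ord{M^W}$ is almost noetherian. Given an ordered submodule $N$, choose $\cD$ by Proposition~\ref{prop_deep}. Each new interval $I_i$ in Proposition~\ref{prop_quotient} has smaller complexity than $I$: a colour of complexity $(d,k+l)$ is replaced by one of complexity $(d,k+l-1)$ and by colours with cells of smaller dimension. By induction, $\ord M/\cD$ is almost noetherian. Lift to $N$ finitely many elements that generate its image in large levels, and add the elements given by Proposition~\ref{prop_deep}. Together they generate $N$ in large levels.
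\end{proof}

\section{Rees Modules of Central Polynomials}\label{sec_central}

In this section $K$ is algebraically closed. We construct the admissible modules to which Theorem~\ref{thm_transfer} will be applied. Central polynomials need not generate a noetherian ring. However, a suitable space of them absorbs multiplication by traces modulo nilpotents, and this is enough in large levels.

\subsection{Absorbing traces}

Let $B=B_{\bar0}\oplus B_{\bar1}$ be a simple superalgebra of dimension $d|l$, and let $P=P_{\var E(B)}$.

\begin{lemma}\label{lemma_central}
There is a nonzero central multilinear polynomial $z$ in $P$ that has only the rectangular shape $((l+1)^d)$ under the permutations of its first $d(l+1)$ variables.
\end{lemma}

\begin{proof}
By \ref{F_wedd}, $B_{\bar0}$ has a basis of matrix units $E_{p_1q_1},\dots,E_{p_dq_d}$. In the Capelli polynomial
\[
c(x;y)=\sum_{\sigma}\sgn(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(d)}y_d
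\]
substitute this basis for the $x_i$, and put $y_0=E_{1p_1}$, $y_i=E_{q_ip_{i+1}}$ for $0<i<d$, and $y_d=E_{q_d1}$. Only one term survives, with value $\pm E_{11}$. Since $BE_{11}B=B$, the values of
\[
f=y'\,c(x;y^{(1)})\cdots c(x;y^{(l+1)})\,y''
\]
at these $x_i$ span $B$. Substitute $f$ for one variable of a central polynomial from \ref{F_central}. The result is central and is not an identity of $E(B)$. Under linear changes of $x_1,\dots,x_d$ it is multiplied by $\det^{l+1}$. Its complete linearization in these variables is the required $z$.
\end{proof}

Let $Z[S]\subset P[S]$ be the span of the multilinear polynomials obtained by substituting monomials for the variables of $z$. They are central. Let $Z^e$ be the span of the products of $e$ of them in disjoint variables; $Z^0$ is $K$, placed at the empty set. For $e\ge1$, the species $Z^eP$ is the multilinear part of a T-ideal of $\var E(B)$. It is nonzero, because a product of nonzero scalar-valued maps in disjoint variables is nonzero.

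Let $U$ be a finite-dimensional super vector space and $Y$ the space of even linear maps $\varphi\colon U\to B$. We extend $\varphi$ multiplicatively to nonempty words $u$ in a homogeneous basis of $U$. Let $\overline Z\subset K[Y]$ be the span of the functions $\varphi\mapsto z(\varphi(u_1),\varphi(u_2),\dots)$. For an even word $u$, let $t_u(\varphi)$ be the trace of left multiplication by $\varphi(u)$ on $B_{\bar0}$. The next lemma is a form of the trace argument of Razmyslov and Zubrilin \cite{Raz94,Zub95}.

\begin{lemma}\label{lemma_traces}
We have $t_u\overline Z\subset\overline Z$ for every even word $u$.
\end{lemma}

\begin{proof}
Fix words $u_1,u_2,\dots$, and divide the first $d(l+1)$ variables of $z$ according to the parity of the word assigned to them. Decompose $z$ under the two corresponding symmetric groups into components of shapes $(\alpha,\beta)$. By the Littlewood--Richardson rule, $\beta$ is the rotated complement of $\alpha$ in the rectangle, so $\alpha_d+\beta_1=l+1$. Since $\dim B_{\bar1}=l$, the components with $\beta_1>l$ vanish on our arguments. The others have $\alpha_d\ge1$. They are therefore sums of polynomials $z'$, each a linear combination of permuted copies of $z$ that is alternating in $d$ of the even variables.

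Call these variables $x_1,\dots,x_d$. An alternating $d$-linear form on $B_{\bar0}$ is a multiple of the determinant, so on our arguments
\[
t_u(\varphi)\,z'(x_1,\dots,x_d,\dots)=\sum_{i=1}^dz'(x_1,\dots,\varphi(u)x_i,\dots,x_d,\dots).
\]
The right side lies in $\overline Z$.
\end{proof}

The reductive group $B_{\bar0}^\times$ acts on $B$ by conjugation, and hence on $Y$.

\begin{lemma}\label{lemma_nullcone}
If $t_u(\varphi)=0$ for all even words $u$, then $0$ lies in the closure of the orbit of $\varphi$.
\end{lemma}

\begin{proof}
Let $D$ be the subalgebra generated by $\varphi(U)$, without adjoining $1$. If $x\in D_{\bar0}$, then all powers of left multiplication by $x$ on $B_{\bar0}$ have trace zero, so $x$ is nilpotent. A nonzero quotient of $D$ by its radical would have an even identity element. Hence $D$ is nilpotent.

Split the chain of graded right ideals $B\supset DB\supset D^2B\supset\cdots$. This gives even orthogonal idempotents $e_j$ with sum $1$ and $D\subset\sum_{i>j}e_iBe_j$. The conjugate of $\varphi$ by $\sum_js^je_j$ tends to $0$ as $s\to0$.
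\end{proof}

\subsection{Admissibility of the Rees module}

Let $B_1,\dots,B_r$ be finite-dimensional simple superalgebras, where $r\ge0$, with $P_i$ and $Z_i$ as above. For a set $S=S_1\sqcup\dots\sqcup S_r$ with $r$ colours, define the parts of level $e$ of a twisted algebra and a module by
\begin{equation}\label{eq_rees}
A_e[S]=\bigotimes_{i=1}^rZ_i^e[S_i],\qquad M_e[S]=\bigotimes_{i=1}^r(Z_i^eP_i)[S_i].
\end{equation}

\begin{proposition}\label{prop_rees}
The module $M=\bigoplus_eM_e$ over $A=\bigoplus_eA_e$ is admissible.
\end{proposition}

\begin{proof}
By \eqref{eq_eval}, the even and odd dimensions of $B_i$ give a bound for the colour $i$. Fix a finite-dimensional family $U$ and put
\[
C=\bigotimes_i\Sym(U_i\otimes B_i^*),\qquad \Gamma=\prod_i(B_i)_{\bar0}^\times,\qquad R=C^\Gamma.
\]
The supercommutative algebra $C$ is a finite module over the polynomial ring on its even generators. By Hilbert's finiteness theorem, $R$ is finitely generated and $V=(C\otimes B_1\otimes\dots\otimes B_r)^\Gamma$ is a finite $R$-module. The inclusion \eqref{eq_eval} identifies $J=Z_1(U_1)\cdots Z_r(U_r)$ with a subspace of $R$. With $t$ recording the level,
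\[
A(U)=\bigoplus_eJ^et^e,\qquad M(U)\subset\cM:=\bigoplus_eJ^eVt^e.
\]
The module $\cM$ is finite over the noetherian Rees algebra $R[Jt]$.

Let $\mathfrak n\subset C$ be the nilpotent ideal generated by the odd elements. Then $C/\mathfrak n=K[Y_1\times\dots\times Y_r]$, with $Y_i$ as above. The image $\overline R$ of $R$ is its ring of $\Gamma$-invariants, and the image of $J$ is $\overline J=\overline Z_1\cdots\overline Z_r$. The kernel of $R[Jt]\to\overline R[\overline Jt]$ is nilpotent. Its powers give a finite filtration of $\cM$ whose factors are finite $\overline R[\overline Jt]$-modules.

By Lemma~\ref{lemma_nullcone}, finitely many of the traces $t_u$, taken for all $i$, cut out the null cone. By Hilbert's null cone theorem \cite[Section~2.4]{DK02}, $\overline R$ is a finite module over the algebra $R'$ that they generate. Lemma~\ref{lemma_traces} gives $R'\overline J=\overline J$. Thus $\overline J$ is a finite $R'$-module, the ring
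\[
R'[\overline Jt]=R'\oplus\overline Jt\oplus\overline J^2t^2\oplus\cdots
\]
is noetherian, and the factors of the filtration are finite modules over it. In every positive level this ring coincides with the image of $A(U)$.

Let $N$ be an $A(U)$-submodule of one of the factors. The $R'[\overline Jt]$-module generated by $N$ is generated by finitely many homogeneous elements of $N$. Above their levels only coefficients of positive level occur, so there these elements generate $N$ over $A(U)$. Hence the factors, and with them $\cM$ and $M(U)$, are almost noetherian. The same argument applies after adjoining $p_1,\dots,p_s$ to all rings and modules.
\end{proof}

\section{The Finite Basis Theorem}\label{sec_proof}

We now combine the two preceding sections in an induction over ordinary varieties.

\subsection{The chain condition for closed subspaces}

Call a variety \emph{basic} if it is $\cN$ or has the form $\var E(B)$ for a finite-dimensional simple superalgebra $B$.

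\begin{theorem}\label{thm_closed}
Let $K$ be algebraically closed. For all varieties $\cV_1,\dots,\cV_r$, the closed subspaces of $\cP=\cP(\cV_1,\dots,\cV_r)$ satisfy the ascending chain condition.
\end{theorem}

\begin{proof}
By \ref{F_kemer}, we may use induction on the multiset $\{\cV_1,\dots,\cV_r\}$, with varieties ordered by inclusion. If some $\cV_i$ is the zero variety, then $\cP=0$. So assume that all $\cV_i$ are nonzero.

\medskip\noindent\textbf{Case 1: All the varieties are basic.}
Call a sort \emph{simple} if its variety is not $\cN$, and form $A$ and $M$ as in \eqref{eq_rees} from the simple sorts. For each $e$, the spaces $M_e$ define a closed subspace $\cP^{(e)}\subset\cP$. We show that every closed subspace $N$ is finitely generated.

We have $\cP_w=0$ unless each sort occurs in $w$ and each sort with variety $\cN$ occurs once. As in the treatment of ordered surjections by Sam and Snowden \cite{SS17}, we mark the first occurrence of each sort. The words fall into finitely many classes according to the order of these occurrences and the cells of their labels. Each class is the set of words of a frame. This frame has a pin for each first occurrence, followed by an interval. The colours of that interval are the pairs consisting of a simple sort that has already occurred and a cell of $\Lambda$.

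Shift $M$ by the pins of simple sort and recolour. The result $M'$ is admissible by Proposition~\ref{prop_rees} and Lemma~\ref{lemma_permanence}. On our class of words, $\bigoplus_e(N\cap\cP^{(e)})$ is an ordered submodule of $\ord{M'}$. Indeed, labels are raised by (R). Multiplication by a central polynomial $z'$ in new variables of sort $i$ is the substitution $x_k\mapsto x_kz'$ at the pin $k$ of that sort. This is an instance of (S), since all the new letters lie to the right of $k$.

Apply Theorem~\ref{thm_transfer} to each class. We obtain a finitely generated closed subspace $N'\subset N$ and an $e\ge1$ with
\[
N'\cap\cP^{(e)}=N\cap\cP^{(e)}.
\]
For a simple sort $i$, let $\cV'_i\subsetneq\cV_i$ be the subvariety defined by $Z_i^eP_i$. There is an embedding
\[
\cP/\cP^{(e)}\hookrightarrow\bigoplus_{i\text{ simple}}\cP(\cV_1,\dots,\cV'_i,\dots,\cV_r),
\]
compatible with (R) and (S). By induction, the image of $N$ in $\cP/\cP^{(e)}$ is finitely generated. Hence so is $N$.

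\medskip\noindent\textbf{Case 2: Some variety, say $\cV_1$, is not basic.}
By \ref{F_kemer} and \ref{F_wedd}, write
\[
\cV_1=\var E(D),\qquad D=B_1\oplus\dots\oplus B_t\oplus B_\infty,
\]
where $B_1,\dots,B_t$ are simple and $B_\infty$ is the radical, with $B_\infty^m=0$. The varieties $\cN$ and $\var E(B_i)$, $i\le t$, are basic, so they are properly contained in $\cV_1$.

A \emph{type} for a word $w$ is a map $\tau\colon S_1\to\{1<\dots<t<\infty\}$. Order types lexicographically from the left. By \eqref{eq_eval},
\[
P_{\cV_1}[S_1]\subset\bigoplus_\tau\Hom\Bigl(\bigotimes_{s\in S_1}B_{\tau(s)},D\Bigr).
\]
This embeds $\cP_w$ in a direct sum over types. Let $Q_{w,\tau}$ be its projection to the summand of $\tau$. A closed subspace $N$ has an initial space $\init(N)\subset Q=\bigoplus_{w,\tau}Q_{w,\tau}$. It is stable under (R), and under (S) for the sorts other than $1$.

Consider (S) at a position $k$ of sort $1$. The projection $D\to B_i$ is a homomorphism for $i\le t$. So a component of type $\tau'$ with $\tau'(k)=i\le t$ contributes only to the type that extends $\tau'$ by the value $i$ at all new positions. A component with $\tau'(k)=\infty$ contributes only to types that agree with $\tau'$ to the left of $k$. By Lemma~\ref{lemma_initial}(2), $\init(N)$ is therefore stable under (S) at each position of finite type, where the new positions receive that same type.

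Next we cover $Q$ by smaller products. A monomial vanishes on the type $\tau$ if two adjacent variables have different finite types, or if at least $m$ variables have type $\infty$. Every other monomial has the form
\begin{equation}\label{eq_monomial}
u_0\,x_{k_1}\,u_1\cdots x_{k_s}\,u_s,\qquad s<m.
\end{equation}
Here the $k_j$ have type $\infty$, and each $u_j$ is empty or a monomial in variables of a single type $i_j\le t$. There are finitely many choices $\nu$ for $s$, the set of nonempty $u_j$, and their types. For each choice, define $\cP_\nu$ by replacing $\cV_1$ with $s$ copies of $\cN$ and one copy of $\var E(B_{i_j})$ for each nonempty $u_j$. A word for $\cP_\nu$ determines a pair $(w,\tau)$. Multiplying as in \eqref{eq_monomial} gives a surjection
\[
\rho\colon\bigoplus_\nu\cP_\nu\longrightarrow Q.
\]
It is well defined because an identity of $E(B_{i_j})$ in place of $u_j$ gives zero on $\tau$. It commutes with (R) and with the operations (S) just described.

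Over each pair $(w,\tau)$ lie finitely many components of the source. Order them first by $\nu$ and then lexicographically by their sequences of sorts. Let $N^\sharp$ be the initial space of $\rho^{-1}(\init N)$ for this order. The operation (S) at $k$ keeps the first $k$ sorts, and it inserts the same letters into any two words that agree up to $k$. So it preserves the order. By Lemma~\ref{lemma_initial}(2), $N^\sharp$ is a direct sum of closed subspaces of the $\cP_\nu$; note that (S) is zero on the copies of $\cN$.

By Lemma~\ref{lemma_initial}(1) and the surjectivity of $\rho$, the map $N\mapsto N^\sharp$ preserves strict inclusions. Each $\cP_\nu$ satisfies the ascending chain condition by induction, and hence so does $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tspaces}]
In characteristic zero a T-space is determined by its multilinear parts. These form a family of subspaces stable under multilinear substitutions. Extension of scalars preserves such families, their strict inclusions, and condition $(*)$. So we may assume that $K$ is algebraically closed. By Proposition~\ref{prop_closed} and Lemma~\ref{lemma_initial}(1), a strictly ascending chain of T-spaces gives a strictly ascending chain of closed subspaces of $\cP(\cV)$. It is finite by Theorem~\ref{thm_closed}.
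\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $f$ be a nonzero ordinary identity of the algebra. Its $H$-identities form a T-space that contains the ideal generated by the values of $f$. By Lemma~\ref{lemma_star} and Theorem~\ref{thm_tspaces}, this T-space is generated modulo that ideal by finitely many elements. Together with $f$ they form a basis of identities.
\end{proof}

\subsection{Further examples}

Condition $(*)$ does not require cocommutativity, and the last proof applies whenever it holds. On the other hand, some hypothesis on $H$ is needed.

\begin{example}
Let $H=U_q(\mathfrak{sl}_2)$, with generators $e,f,\kappa^{\pm1}$ and coproducts $\Delta(e)=e\otimes\kappa+1\otimes e$ and $\Delta(f)=f\otimes1+\kappa^{-1}\otimes f$. Order the basis $f^ae^b\kappa^c$ by $a+b$, then by $a$, and then by $c$, using the order on $\ZZ$ from Lemma~\ref{lemma_star}. Right multiplication by the generators gives (a), and (b) holds with the group-like element $\kappa^{b+c}$. So every $U_q(\mathfrak{sl}_2)$-module PI-algebra has a finite basis of $H$-identities.
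\end{example}

\begin{example}
Modulo the identity $xy=0$, T-spaces correspond to right ideals of $H$. So the conclusion of Theorem~\ref{thm_tspaces} forces $H$ to be right noetherian. Theorem~\ref{thm_main} fails for an abelian Lie algebra with infinite basis $\partial_1,\partial_2,\dots$. If it acts by zero on a nonzero algebra, then the identities $\partial_ix=0$ hold, and no finite set of identities of this algebra implies them all.
\end{example}

\section{Conclusion and open questions}\label{sec_open}

Kemer's finite basis theorem remains true for PI-algebras when finite-dimensional Lie algebras of derivations and polycyclic-by-finite groups of automorphisms are added, although his representability theorem does not. We end with three questions that our method leaves open.

The first concerns the ordinary identity. An algebra with a derivation may satisfy differential identities without being a PI-algebra, as the identity $x'''=0$ for the inner derivation by an element of square zero shows. We use the ordinary identity both for the hook bounds and for the induction over varieties. We do not know whether Corollary~\ref{cor_main} holds without it.

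The second concerns the Hopf algebra. Over an algebraically closed field of characteristic zero, every cocommutative Hopf algebra has the form $U(L)\#KG$, and the only ones known to be noetherian are those of Theorem~\ref{thm_main}. Beyond the cocommutative case, one may ask whether $(*)$ can be replaced by the assumption that all tensor powers of $H$ are noetherian.

Finally, our proof gives no bound on the degrees or the differential orders of a basis of identities. It would be useful to have such bounds when the algebra and its operators are given by finitely many data, for instance for matrices over a finitely generated commutative algebra with a derivation.

\end{document}
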